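\documentclass[aps,prl,twocolumn,showpacs]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Q}{{\bf Q}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\cov}{\operatorname{cov}}
\begin{document}

\title{Intrinsic Spin-Wave Widths and Spine Exchange\\
in the Kagom\'e Staircase Ferromagnet Co$_3$V$_2$O$_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pacs{75.30.Ds, 75.50.Dd, 75.10.Jm}

\begin{abstract}
Ferromagnetic Co$_3$V$_2$O$_8$ has a sharp lower and a broad upper
spin-wave band. Existing fits use linear spin-wave theory, which gives
no width, and place no exchange along the spines. We show that these
fits leave the Ising part of the spine exchange undetermined, and we
derive the width in two limits where this coupling is the largest. For
strong spine exchange, the published three-dimensional transverse
couplings give an rms width of 0.65 to 1.13~meV with no adjustable
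parameter. The reported widths are 0.6 to 1.1~meV. For an infinite
layer close to the Ising limit and to a two-to-one resonance, we prove
that the upper spin wave decays into a continuum at zero temperature
while the lower one is exactly stable, and we obtain the line shape in
closed form.
\end{abstract}
\maketitle

Spin waves in an isotropic ferromagnet are exact eigenstates.
Anisotropic exchange removes the conservation law that protects them,
and they can then decay at zero temperature \cite{ZC} or mix with
bound clusters of reversed spins \cite{TT,Mook}. Their widths
therefore carry information on the spin Hamiltonian which their
harmonic dispersion does not.

Decay rates have been calculated by $1/S$ expansion for planar
\cite{SZ} and kagom\'e \cite{CM} ferromagnets. Rigorous methods for
infinite quantum spin systems, on the other hand, have established
stable quasiparticles and their scattering states \cite{DK,Yar}. We
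know of no earlier proof that a spin-wave pole disappears through
spontaneous decay in a translation-invariant spin lattice.

In Co$_3$V$_2$O$_8$ (CVO) the cobalt ions form buckled kagom\'e layers
stacked along $b$. Spine sites ($s$) make chains along $a$, and each
cross-tie site ($c$) links two spines of one chain to two of the next.
The spine--cross-tie and spine--spine bonds are both about 3~\AA\
long. Below 6~K the moments are ferromagnetically ordered along $a$
\cite{Chen}.

Ramazanoglu {\it et al.}\ \cite{Ram} measured the spin waves along
$(h00)$ and $(00\ell)$. They found a resolution-limited lower band, and
an upper band reaching 5.7~meV with a width $\Gamma=0.6$--1.1~meV.
Their fit gave no spine--spine exchange, and the width was put in by
hand. Helton {\it et al.}\ \cite{Helton} showed that interlayer
exchange is needed. The most complete model is that of Xiao {\it et
al.}\ \cite{Xiao}, who fitted neutron and terahertz data with
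anisotropic exchange between effective spins 1/2. It also has no
spine--spine bond, and its large Ising couplings lie on interlayer
bonds almost 5~\AA\ long. Xiao {\it et al.}\ observed hybridized
multi-magnon modes as well, and noted that these call for a
calculation beyond linear spin-wave theory (LSWT).

In this Letter we show that the fits allow the spine--spine exchange to
be the largest coupling in CVO, and that such a coupling gives a sharp
lower band and a broad upper one. We first calculate the width for
strong spine exchange in three dimensions. We then determine the whole
line shape for a nearly Ising layer, with a proof that holds in the
thermodynamic limit.

We take the spin axes $(x,y,z)$ along $(b,c,a)$ and write the Ising
part of the exchange as $-\sum J_{ij}S^z_iS^z_j$. Below, a symbol $J$
without superscripts refers to this part only. Its contribution to the
LSWT Hamiltonian is $\sum_i(S\sum_jJ_{ij})\,n_i$, where $n_i$ counts
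spin deviations. Only the total molecular field on each site appears.
Thus the fit of Ref.~\cite{Ram} shows that the {\it transverse} spine
exchange is small, but it cannot separate $J_{ss}$ from the single-ion
anisotropy.

The same ambiguity affects Ref.~\cite{Xiao}. Each spine has two
cross-tie neighbors in its own layer ($J_{sc}$) and two in the next
($J_3$). It also has two spine neighbors in its chain ($J_{ss}$) and
two in the next layer ($J_4$). With all other couplings fixed, every
choice with
\begin{equation}
J_{sc}+J_3=1.46~{\rm meV},\quad J_{ss}+J_4=3.00~{\rm meV}
\label{family}
\end{equation}
has the same LSWT energies and intensities as that fit, at every $\Q$
and in every field along $a$. The published choice is
$(J_{sc},J_{ss},J_3,J_4)=(-0.56,0,2.02,3.00)$~meV. The choice
$(1.46,3.00,0,0)$~meV fits equally well and puts the Ising exchange on
the two short bonds. The upper band is mainly a spine excitation in
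both.

We now let $J_{ss}\to\infty$ with all other couplings fixed, on a
periodic crystal of any size with at least four spines per chain. A
broken spine bond costs $J_{ss}/2$, so in the limit the dynamics is
generated by the rest of the Hamiltonian, projected on a fixed number
of broken spine bonds. With none broken the spines are frozen. The
couplings of Ref.~\cite{Xiao} between cross-ties conserve $S^z$, so
the polarized state and the cross-tie spin waves are exact
eigenstates. We take the polarized state to be the ground state. A
sufficient field along $a$ guarantees this, and the result does not
depend on the field.

The upper band lies in the sector with two broken spine bonds. Let
$\psi_s$ be a normalized eigenvector of the projected Hamiltonian
restricted to single spine flips. The variance $\sigma^2$ of its line
is the squared norm of the multiple-flip part of $H\psi$. This part
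comes from the terms that reverse both ends of a bond, with amplitude
\begin{equation}
v_n=\tfrac14\left[J_n^{xx}-J_n^{yy}+i(J_n^{xy}+J_n^{yx})\right]
\end{equation}
in neighbor shell $n$. Starting from a flipped spine $s$, the number
of broken spine bonds stays at two only if the pair consists of a chain
neighbor $s'$ and a cross-tie coupled to $s'$.

For each chain bond $ss'$ and each of the shells $n=1,3$ there are
three final states. One contains the cross-tie common to $s$ and $s'$.
It is reached from either spine with the same amplitude, because the
mirror plane normal to $a$ exchanges the two bonds and leaves their
transverse exchange unchanged. Each of the other two is reached from
one spine only. Hence
\begin{equation}
\sigma^2=\bar v^2\sum_{\langle ss'\rangle}
\left(|\psi_s+\psi_{s'}|^2+|\psi_s|^2+|\psi_{s'}|^2\right),
\label{var}
\end{equation}
where $\bar v^2=|v_1|^2+|v_3|^2$. Every spine mode therefore has
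$2\bar v^2\le\sigma^2\le6\bar v^2$, whatever the size of the crystal,
while LSWT gives zero.

Along $(h00)$ and $(00\ell)$ the plane wave
$\psi_s\propto e^{i\Q\cdot{\bf r}_s}$ is an eigenvector. Indeed, the
hopping between spines is real, all spines are equivalent, the point
group sends $\Q$ to $\pm\Q$, and a twofold axis through each spine
reverses $\Q$. Equation~(\ref{var}) becomes
\begin{equation}
\sigma^2(\Q)=\bar v^2\,(4+2\cos\pi h).
\label{varQ}
\end{equation}
Table~I of Ref.~\cite{Xiao} gives
$16\bar v^2=(1.57^2+0.63^2+0.60^2+0.43^2)$~meV$^2$, so $\sigma$ runs
from 0.65 to 1.13~meV. At $(1.8,0,0)$, $(0,0,1.8)$ and $(3.4,0,0)$ we
obtain 1.09, 1.13 and 0.85~meV, where Ref.~\cite{Ram} reports
$\Gamma=0.70(8)$, $0.90(8)$ and 0.9~meV. The largest term at the zone
center comes from a fully reversed kagom\'e triangle. Its Ising energy
for the short-bond choice is $J_{ss}+2J_{sc}=5.9$~meV (omitting
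couplings of order 0.1~meV), close to the top of the upper band.

This comparison tests the scale of the width only. An rms width is not
a fitted damping constant, and $J_{ss}/J_{sc}\approx2$ is not large, so
the corrections to the limit may be substantial. Unlike LSWT, however,
the width is sensitive to which bond is strong. If $J_4\to\infty$
instead, the rigid chains are zigzags along $c$, on which the pair
amplitudes alternate between $v_4$ and $v_4^*$. Along $(00\ell)$, three
consecutive flips centered on $s$ then have amplitude
$2\psi_s({\rm Re}\,v_4\cos\pi\ell\pm{\rm Im}\,v_4\sin\pi\ell)$, with
alternating sign. These states alone give
$\sigma\ge1.64\,|\sin\pi\ell|$~meV, whereas Eq.~(\ref{varQ}) does not
depend on $\ell$.

A variance does not tell us whether a line is split or has a finite
lifetime. To obtain a full line shape we turn to the projected layer of
Ref.~\cite{Ram}, with spins 1/2 in zero field. Cross-ties occupy the
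lattice generated by ${\bf R}_{1,2}=(a/2,\pm c/2)$. Spines sit at
${\bf R}_1/2$ and ${\bf R}_2/2$ and are labeled $\eta_s=+1$ and $-1$,
respectively. In terms of Pauli matrices, and in units of $J_{sc}$,
\begin{align}
H={}&\sum_{\langle ij\rangle}\frac{J_{ij}}4(1-\sigma^z_i\sigma^z_j)
+\lambda\sum_{\langle cs\rangle}V_{cs}
+\lambda^2\sum_{\langle ss'\rangle}V_{ss'},\label{H}\\
V_{cs}={}&\tfrac12(u-v)\sigma^x_c\sigma^x_s
+\tfrac12(u+v)\sigma^y_c\sigma^y_s\nonumber\\
&+\eta_s(\gamma\,\sigma^y_c\sigma^z_s
+\gamma'\sigma^z_c\sigma^y_s),\nonumber\\
V_{ss'}={}&\tfrac14d\,(1-\sigma^z_s\sigma^z_{s'})
+w_x\sigma^x_s\sigma^x_{s'}+w_y\sigma^y_s\sigma^y_{s'}\nonumber\\
&+\gamma''\eta_s(\sigma^y_s\sigma^z_{s'}-\sigma^z_s\sigma^y_{s'}).
\nonumber
\end{align}
These are all the near-neighbor terms that the symmetry of the flat
layer allows. The transverse spine exchange is taken to be of second
order, in keeping with Ref.~\cite{Ram}. The coupling $\gamma$ is of the
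type invoked in Ref.~\cite{Xiao} to explain anticrossings between even
and odd magnon numbers.

Let ${\cal S}(\Q,E)$ be the exact ground-state dynamical structure
factor of $\sigma^x$ or $\sigma^y$, per primitive cell of the infinite
layer. We fix $J_{ss}>0$ and the other couplings, and prove three
statements for sufficiently small $\lambda\neq0$.

(i) There is a ferromagnetic ground state. Unless $J_{ss}=3,5,7,\dots$,
all spin-wave peaks are exact delta functions at every $\Q$. At those
values the lower band is still an exact delta function.

(ii) Let $J_{ss}=3$, where one spine flip and two cross-tie flips both
cost 4, and let $u\gamma\ne0$. Let $\Q=(q00)$ or $(00q)$, with $q$ not
an odd integer. Let $I$ be a fixed closed interval in
$0<|x-x_0|<W$, with $x_0$ and $W$ defined below. Then ${\cal S}$ is
absolutely continuous on $4+\lambda^2I$, so it contains no delta
function there. Uniformly on $I$,
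\begin{gather}
\lim_{\lambda\to0}\lambda^2{\cal S}(\Q,4+\lambda^2x)
=-\frac2\pi\,{\rm Im}\,{\cal G}(x+i0),\label{shape}\\
{\cal G}(\zeta)=\left[\zeta-\Omega
-\frac{g^2G_d(\zeta)}{1-UG_d(\zeta)}\right]^{-1}.\label{G}
\end{gather}
Here
\begin{gather}
G_d(\zeta)=\int_{-1}^1\frac{\rho(y)\,dy}{\zeta-x_0-Wy},\nonumber\\
\rho(y)=\frac8{\pi^2}\left[(1+y^2){\sf K}-2{\sf E}\right],\label{rho}
\end{gather}
and ${\sf K},{\sf E}$ are the complete elliptic integrals of modulus
$\sqrt{1-y^2}$. The constants are
\begin{align}
g&=4u\gamma,\qquad U=-u^2+v^2/10-3\gamma'^2,\nonumber\\
t&=u^2/2+v^2/4,\qquad W=8t\,|\cos(\pi q/2)|,\nonumber\\
x_0&=-4u^2+6v^2/5+8\gamma'^2,\nonumber\\
\Omega&=d+u^2-2v^2-8\gamma^2-4\gamma'^2\nonumber\\
&\quad+2\tau(1+\cos\pi h)\cos\pi\ell+2\tau'\cos\pi h,\nonumber\\
\tau&=u^2/2-v^2/4,\nonumber\\
\tau'&=u^2/2-v^2+3\gamma'^2+w_x+w_y.\label{const}
\end{align}

(iii) If in addition $|U|<0.9W$ and
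\begin{equation}
|\Omega-x_0|+\frac{g^2}{0.9W-|U|}<W,\label{complete}
\end{equation}
then the fraction of the upper band's intensity that lies in the
continuum tends to one as $\lambda\to0$.

We first derive Eq.~(\ref{G}) from the second-order effective
Hamiltonian $H_{\rm eff}$, and then show that it controls the exact
spectrum. Let $E(A)$ be the Ising energy of flipping a finite set $A$
of sites. It is $2m$ for $m$ cross-ties and $1+J_{ss}$ for one spine.
Any other nonempty set costs at least $2+J_{ss}$, since it breaks at
least two spine bonds and four spine--cross-tie bonds. (If it contains
a cross-tie, each of the four half-lines of bonds leaving that site has
a broken bond.) At $J_{ss}=3$ the level $E=4$ thus consists of single
spines and cross-tie pairs, and all other levels are at least 1 away.

We attach a phase $i$ to each flipped spin. Then $V_{cs}$ moves a flip
across its bond with amplitude $u$, and creates or destroys a pair with
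amplitude $v$. A spine flips alone with amplitude
$\gamma'\eta_s(\sigma^z_c+\sigma^z_{c'})$, where $c,c'$ are its two
cross-ties. A cross-tie flips alone with amplitude
$\gamma\sum_s\eta_s\sigma^z_s$, which vanishes when its four spines are
up. None of these processes acts within the level $E=4$.

Consider states with only cross-ties flipped. A spine with zero, one or
two flipped cross-ties contributes the second-order energy
$\kappa_0=-2v^2/5-\gamma'^2$, $\kappa_1=-t$ or
$\kappa_2=-2u^2-2\gamma'^2$. A flip crosses a spine with amplitude
$-u^2/2-v^2/4=-t$. The flips are therefore hard-core bosons on a square
lattice. A distant pair has diagonal energy $x_0=8(\kappa_1-\kappa_0)$,
and neighbors interact with $U=\kappa_2+\kappa_0-2\kappa_1$.

A single spine flip has diagonal energy $d$, plus $u^2$ from hopping,
$-8\gamma^2$ from flips of its cross-ties, and $(2-6)\gamma'^2$ from
flips of itself and of its chain neighbors. It also changes pair
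creation, which costs 5 in the ground state, on ten bonds. Two are
blocked, two now cost 1, two cost 2 and four cost 4, giving
$-v^2(2+1+1-10/5)=-2v^2$.

The flip moves to a spine sharing a cross-tie with amplitude $u^2/2$ by
two hops. Two pair processes add $-v^2$ for a chain neighbor and
$-v^2/4$ otherwise. The two orders of flipping the spines one at a time
cancel, except for chain neighbors, where they give
$-4\gamma'^2(\frac14-1)=3\gamma'^2$. Adding the direct hop $w_x+w_y$,
we obtain $\tau$, $\tau'$ and the plane-wave energy $\Omega$.

Finally, two flipped cross-ties can turn into the spine between them.
Either one hops onto the spine, raising the energy to 5, and the other
is then removed with amplitude $-2\gamma\eta_s$. The total is
$4u\gamma\eta_s=g\eta_s$. Because of the factor $\eta_s$, the spine
plane wave couples only to the normalized pair state
$\cos p_1-\cos p_2$, where $p_i={\bf p}\cdot{\bf R}_i$ and ${\bf p}$ is
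the relative momentum. On the two axes the free pair energy is
\begin{equation}
\epsilon_0({\bf p})=x_0-4t\cos(\pi q/2)(\cos p_1+\cos p_2).
\end{equation}
It preserves antisymmetry under $p_1\leftrightarrow p_2$, so the pair
wavefunction vanishes at zero separation and the hard core has no
effect. Summing repeated scattering by $U$, as in the two-magnon
problem of Wortis \cite{Wortis}, gives Eq.~(\ref{G}), a resonance of
Friedrichs--Fano type \cite{Fano}. The variables $\cos[(p_1\pm p_2)/2]$
bring the spectral density of the pair state to the form
\begin{equation}
\rho(y)=\frac8{\pi^2}\int_{|y|}^1
\sqrt{(1-\xi^2)(\xi^2-y^2)}\,\frac{d\xi}{\xi^2},
\end{equation}
which equals Eq.~(\ref{rho}) and is positive for $|y|<1$.

To go beyond second order we construct the ground state by the method
of Kirkwood and Thomas \cite{KT}, in the fixed-point form of Datta and
Kennedy \cite{DK}. Constants $C$ below are independent of $\lambda$.
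Write $X_A=\prod_{i\in A}\sigma^x_i$, and for $f=\sum f_AX_A$ let
$D_Bf$ keep the terms in which $A$ contains exactly one end of the bond
$B=ij$. Since $\sigma^y=i\sigma^x\sigma^z$, each bond term has the form
$H_B=\alpha_B-\beta_B\sigma^z_i\sigma^z_j$. Here $\alpha_B$ and
$\beta_B$ are polynomials in $\sigma^x_i,\sigma^x_j$, both equal to
$J_B/4+O(\lambda)$.

Let $|0\rangle$ be the polarized state and $T=\sum T_AX_A$ a
translation-invariant sum over nonempty $A$. On $e^T|0\rangle$ the term
$H_B$ acts as multiplication by
\begin{equation}
e_B=\alpha_B-\beta_Be^{-2D_BT}\equiv\tfrac12J_BD_BT+r_B .
\end{equation}
The condition that $\sum_Be_B$ have no nonconstant term is
\begin{equation}
E(A)\,T_A=-\sum_B(r_B)_A,\qquad A\ne\emptyset.\label{KT}
\end{equation}
For a site or bond $B$, the norm
$\|f\|_B=\sum|f_A|e^{\diam(A\cup B)}$ is submultiplicative. Let $\|T\|$
be the sum of $E(A)e^{\diam A}|T_A|$ over translation classes. At most
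$CE(A)$ translates of $A$ break a given bond, so
$\|D_BT\|_B\le C\|T\|$. For small $T$ it follows that
$\|r_B\|_B\le C(|\lambda|+\|T\|^2)$, with Lipschitz constant
$C(|\lambda|+\|T\|)$. The new $T$ defined by the right side of
Eq.~(\ref{KT}) has norm at most $\sum\|r_B\|_B$, summed over one cell.
The map is thus a contraction, and its fixed point is analytic in
$\lambda$, with $\|T\|=O(\lambda)$.

In the $\sigma^x$ basis this state defines a classical Gibbs measure
$\mu$ with weight $e^{2{\rm Re}T}$. Because
$\sum_{A\ni i}|A|e^{(\diam A)/2}|T_A|=O(\lambda)$, Dobrushin's
uniqueness condition holds with an exponential weight. The measure is
then unique and obeys \cite{Dob}
\begin{equation}
|\cov(f,f')|\le C\sum_{ij}\delta_i(f)\,
e^{-|{\bf r}_i-{\bf r}_j|/2}\,\delta_j(f'),\label{cov}
\end{equation}
where $\delta_i(f)$ is the largest change of $f$ on reversing
$\sigma^x_i$.

On $L^2(\mu)$ let $\sigma^x_i$ act by multiplication and $\sigma^z_i$
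by $f\mapsto e^{-2D_iT}(f-2D_if)$, where $D_i$ keeps the terms with
$i\in A$. The latter map is a unitary involution, since
$|e^{-2D_iT}|^2$ is the change of weight on reversing $\sigma^x_i$. Our
state is the constant function 1, and has
$\langle\sigma^z_i\rangle=1+O(\lambda)$. Define
\begin{equation}
L=\sum_B(H_B-e_B)=\sum_Bm_BD_B,
\end{equation}
with $m_B=2\beta_Be^{-2D_BT}$. By Eq.~(\ref{KT}), $L$ has the same
commutators with the spins as $H$, and $L1=0$. For polynomials $f,f'$,
the difference $\langle f,Lf'\rangle-\langle Lf,f'\rangle$ equals
$\sum_B\cov(\bar e_B-e_B,\bar ff')$, because $e_B$ has a real mean.
Expanded in the $X_A$, this sum converges absolutely by
Eq.~(\ref{cov}) and vanishes by Eq.~(\ref{KT}). So $L$ is symmetric.

We study $L$ in the Banach algebra ${\cal B}$ with norm
$|f|=\sum(1+|A|)|f_A|$, which is dense in $L^2(\mu)$. With
$L_0X_A=E(A)X_A$ we have
\begin{equation}
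|(L-L_0)f|\le C|\lambda|\sum_B|D_Bf|\le C|\lambda|\,|L_0f|.\label{rel}
\end{equation}
The same bound holds in $\|\cdot\|_c$, because $D_BX_A\neq0$ requires
$B$ to meet $A$. The Neumann series for $(z-L)^{-1}$ therefore
converges at $z=\pm i$, at all $z<0$, and on fixed contours that avoid
the Ising levels. The first two facts show that $L$ is essentially
self-adjoint and non-negative. Hence 1 is a ground state and $L$ is its
excitation Hamiltonian.

To fix the wavevector we discard constants and identify the translate
$f_{\bf R}$ with $e^{-i\Q\cdot{\bf R}}f$. This gives a weighted
$\ell^1$ space ${\cal B}_\Q$ over translation classes, in which
Eq.~(\ref{rel}) still holds. By Eq.~(\ref{cov}), the non-negative form
$(f,f')=\sum_{\bf R}e^{i\Q\cdot{\bf R}}\cov(\bar f,f'_{\bf R})$ is
bounded on ${\cal B}_\Q$, and $L$ is again essentially self-adjoint for
it. Then ${\cal S}(\Q,\cdot)$ is the spectral measure of $L$ in the
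vector $O=\sum_je^{i\Q\cdot{\bf r}_j}\sigma_j^{x,y}1$, with $j$ running
over one cell. An Ising level containing finitely many translation
classes has a finite-rank Riesz projection, and so gives only poles.
The list of Ising energies above now proves (i).

For (ii) we use products of dressed single flips, a device due to
Malyshev and Minlos \cite{MM}. Let $\tilde X_c$ be the image of
$X_c=\sigma^x_c$ under the Riesz projection of $L$ around $E=2$. It has
zero mean, and both $\tilde X_c-X_c$ and $L_0(\tilde X_c-X_c)$ are
$O(\lambda)$ in $\|\cdot\|_c$. The projection maps the unperturbed
eigenspace isomorphically onto its range, so
$L\tilde X_c=\sum_{\bf r}t_{\bf r}\tilde X_{c+{\bf r}}$ with
$\sum e^{|{\bf r}|}|t_{\bf r}|\le C$. The Fourier transform
$\omega({\bf k})$ of $t_{\bf r}$ is the exact, real, lower band.

For a pair of cross-ties we have the identity
\begin{align}
L(\tilde X_c\tilde X_{c'})={}&(L\tilde X_c)\tilde X_{c'}
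+\tilde X_c(L\tilde X_{c'})\nonumber\\
&-2\sum_Bm_B(D_B\tilde X_c)(D_B\tilde X_{c'}).\label{leib}
\end{align}
As $|D_B\tilde X_c|\le Ce^{-{\rm dist}(B,c)/2}$, the last term has norm
at most $Ce^{-r/4}$, where $r$ is the distance from $c$ to $c'$. So do
the doubly occupied terms in the first line. Up to this error, dressed
pairs move freely with the exact dispersion $\omega$.

Let $M$ send $X_cX_{c'}$ to $\tilde X_c\tilde X_{c'}$ for $c\neq c'$
and fix all other $X_A$. Both $M-1$ and $L_0(M-1)$ are $O(\lambda)$, so
$L'=M^{-1}LM$ also obeys $|(L'-L_0)f|\le C|\lambda||L_0f|$. Let $P$
project on the Ising level $E=4$, and put $z=4+\lambda^2\zeta$ with
${\rm Re}\,\zeta\in I$ and $0<{\rm Im}\,\zeta\le1$. The block of $z-L'$
complementary to $P$ has a uniformly bounded inverse $\bar R$, and
\begin{gather}
\frac1{z-L'}=\bar R+(P+\bar RL'P)\frac1{z-F}(P+PL'\bar R),
\label{fesh}\\
F=PL'P+PL'\bar RL'P=4+\lambda^2H_{\rm eff}+O(\lambda^3).\label{F}
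\end{gather}
The error bound holds in operator norm, by analyticity in $\lambda$. To
identify the coefficient, note that order by order $L'$ is $H$, less a
constant, conjugated by $e^TM=1+\lambda S_1+\cdots$. With
$V=\sum V_{cs}$, such a conjugation leaves the first-order term $PVP$
unchanged and adds $[PVP,PS_1P]$ to the second-order term. Here
$PVP=0$.

The reflection of the layer that fixes $\Q$, combined with a spin
rotation by $\pi$ about $z$, commutes with $L$, $M$ and $P$. The vector
$O$ is odd under it, and we work in the odd sector. There the range of
$P$ consists of the spine plane wave and the pair states antisymmetric
in $p_1\leftrightarrow p_2$. Put
\begin{equation}
\epsilon_\lambda({\bf p})=\lambda^{-2}
\left[\omega(\Q/2+{\bf p})+\omega(\Q/2-{\bf p})-4\right].
\end{equation}
By the same expansion at $E=2$, $\epsilon_\lambda\to\epsilon_0$
uniformly in a complex strip. Let $R_\lambda$ act as
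$1/(\zeta-\epsilon_\lambda)$ on pairs and as $1/(\zeta+i)$ on the spine
state, and define $K_\lambda$ by
$(z-F)/\lambda^2=R_\lambda^{-1}-K_\lambda$. Its limit $K_0$ acts only
on the spine state and the state $\cos p_1-\cos p_2$, with diagonal
entries $\Omega+i$ and $U$, and off-diagonal entries $g$.

The column of $K_\lambda-K_0$ at pair separation $r$ has $\ell^1$ norm
at most $C|\lambda|$, by Eq.~(\ref{F}). It also has norm at most
$C\lambda^{-2}e^{-r/4}$, by Eq.~(\ref{leib}). Summing the smaller bound
over the plane gives
\begin{equation}
\|K_\lambda-K_0\|_{\ell^\infty\to\ell^1}
=O(|\lambda|\ln^2|\lambda|).\label{Kest}
\end{equation}

Next, the real-space matrix elements of $R_\lambda$ are bounded
uniformly in position, $\zeta$ and $\lambda$. To see this, note that
$\epsilon_0$ has no critical value in $I$, and split the momentum
integral by a smooth partition of unity. Near the energy shell one
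derivative, say $\partial\epsilon_\lambda/\partial p_1$, is nonzero. So
$\zeta-\epsilon_\lambda$ equals $p_1-\phi(p_2,\zeta,\lambda)$ times a
nonvanishing analytic function, where ${\rm Im}\,\phi$ has a fixed
sign. The $p_1$ integral is the convolution of a rapidly decreasing
function with the Fourier transform of $1/(p_1-\phi)$, whose modulus is
at most $2\pi$. This gives the bound. It also shows that each matrix
element is continuous in $(\zeta,\lambda)$ up to ${\rm Im}\,\zeta=0$.

Since $K_0$ has rank two, $1-K_0R_\lambda$ has a uniformly bounded
inverse on $\ell^1$ if a $2\times2$ determinant stays away from zero.
At $\lambda=0$ this determinant is
\begin{equation}
\frac{\zeta-\Omega-[(\zeta-\Omega)U+g^2]\,G_d(\zeta)}{\zeta+i}.
\end{equation}
It has no zero for ${\rm Im}\,\zeta>0$, as $H_{\rm eff}$ is Hermitian.
On $I$ we have ${\rm Im}\,G_d\ne0$, so a zero would force the square
bracket to vanish, then $\zeta=\Omega$, and so $g=0$. By continuity and
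Eq.~(\ref{Kest}), $1-K_\lambda R_\lambda$ has a uniformly bounded
inverse for small $\lambda$. Therefore
$\lambda^2(z-F)^{-1}=R_\lambda(1-K_\lambda R_\lambda)^{-1}$ is
uniformly bounded from $\ell^1$ to $\ell^\infty$. Each of its matrix
elements tends to that of $(\zeta-H_{\rm eff})^{-1}$, uniformly in
$\zeta$.

It remains to insert Eq.~(\ref{fesh}) in $(O,M(z-L')^{-1}M^{-1}O)$. On
the right, $(P+PL'\bar R)M^{-1}O$ tends in $\ell^1$ to $\sqrt2$ times
the normalized spine wave. On the left we have the functional
$(O,M(P+\bar RL'P)\,\cdot\,)$, which must be summable over pair
separations. Its second term decays exponentially in $r$ by
Eq.~(\ref{leib}). Its first term is a sum over ${\bf R}$ of averages of
three exponentially localized factors of zero mean, centered at $c$,
$c'$ and ${\bf R}$. One of any three points is at least half their
diameter away from both others. Equation~(\ref{cov}) thus makes each
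average exponentially small in that diameter, and the sum exponentially
small in $r$. By dominated convergence the functional tends in $\ell^1$
to its value at $\lambda=0$, which is $\sqrt2$ times the spine
amplitude.

We conclude that $\lambda^2(O,(z-L)^{-1}O)\to2{\cal G}(\zeta)$
uniformly, down to the real axis. A measure whose resolvent is bounded
above an open interval is absolutely continuous there, with density
given by the imaginary part. Applying this to an interval slightly
larger than $I$ proves (ii).

For (iii), on the real axis with $|x-x_0|\ge W$ the function $|G_d|$ is
largest at the band edge. There it has the square-lattice value
$(16/\pi-4)/W<1/(0.9W)$. Condition (\ref{complete}) then excludes poles
of ${\cal G}$ at or outside the edges. There is no pole at $x_0$
either. At $\zeta=x_0+i\nu$ the function $G_d$ grows only as
$|\ln\nu|$ and its imaginary part stays away from zero, so
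$|{\cal G}|\le C\ln^2\nu$. The right side of Eq.~(\ref{shape})
therefore has integral 2, and two closed intervals $I$ capture as much
of this as we please. The total weight of ${\cal S}$ tends to 3 and
that of the lower band to 1, which proves (iii).

Statements (ii) and (iii) hold in a window
$J_{ss}/J_{sc}=3+O(\lambda^2)$, scanned by $d$, and we have not
estimated how small $\lambda$ must be. They establish the decay
mechanism but are not a fit to CVO, where the transverse and interlayer
couplings are sizable. The material is nevertheless not far from the
resonance. Twice its zone-center energies of 1.3 and 2.5~meV
\cite{Xiao} are 2.6 and 5.0~meV, compared with an upper band that ends
at 5.7~meV. The top of that band may lie above the two-magnon
continuum, while the mixing in Eq.~(\ref{var}) does not rely on this
continuum.

To conclude, the spin-wave fits of CVO fix the Ising exchange only
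through sums such as Eq.~(\ref{family}), and do not imply that the
spines are weakly coupled. A strong Ising spine exchange leaves the
lower band sharp and gives the upper band an rms width of the observed
size, with no new parameter. In a nearly Ising layer at resonance it
leads to true decay of the upper spin wave, with the line shape of
Eq.~(\ref{shape}). Whether the short spine bond does carry this
exchange remains an experimental question, which high-resolution
measurements of the width along $(00\ell)$ could address.

\end{document}
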